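\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\hphi}{\hat{\varphi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Green functions at arbitrary coupling]
{The structure of fermionic Green functions with a general state
at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the initial state of a quantum system is correlated, equations for
its Green functions can be derived formally by treating the cumulants
of the state as interactions. The derivation relies on inversions that
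are known to fail in imaginary time. We prove that, for finitely many
fermionic modes on a finite interval of real time, they are valid for
every even state and every coupling. All one-particle irreducible
vertices, the kernels of Hall's equation and the Bethe-Salpeter kernel
are entire functions of the interaction and of the cumulants. For every
even $n$, the map from bare to dressed vertices with at most $n$ legs is
injective and has a holomorphic inverse. In particular, the self-energy
is a single-valued functional of the Green function, and its skeleton
series cannot converge to a wrong answer. For clustering states and
finite-range Hamiltonians, the irreducible vertices also exist on an
infinite lattice and decay exponentially.
\end{abstract}

\maketitle

\section{Introduction}

Many-body calculations seldom approximate a Green function directly.
They approximate an irreducible quantity, such as the self-energy or the
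Bethe-Salpeter kernel, and often express it in terms of the dressed
Green function. This supposes that the irreducible quantity exists and
that the Green function determines it.

For an open shell, or any state that is not quasi-free, even the form of
the equations took time to emerge. Fujita \cite{Fujita} and Hall
\cite{Hall} described such a state by its cumulants, and Hall replaced
the Dyson equation by
\begin{equation}
G=(1-A)^{-1}(G_0+C)(1-B)^{-1}(1+\Sigma G),
\label{Hall}
\end{equation}
with four series $A$, $B$, $C$, $\Sigma$ of one-particle irreducible
(1PI) diagrams. Brouder \cite{Brouder} turned the cumulants into
interaction terms by means of auxiliary sources. He obtained
\eqref{Hall} algebraically and pointed out that the Bethe-Salpeter
equation and Legendre transformations become available in the same way.
Later work treated higher 1PI functions \cite{BrouderPatras}, the
two-particle irreducible action \cite{Garny} and a general Wick theorem
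\cite{vLS}. Equation \eqref{Hall} is now the basis of a multi-reference
$GW$ method \cite{WFL}. These works are formal: they do not prove that
the series converge or that the inverses exist.

A simple example shows what can go wrong. In the zero-dimensional
fermionic model of \cite{RossiWerner}, the exact Green function is given
by $G^{-1}=G_0^{-1}-\lambda G_0$. The free propagators $G_0$ and
$-1/(\lambda G_0)$ produce the same $G$, so that
\[
\Sigma[G]=\frac{-1\pm\sqrt{1+4\lambda G^2}}{2G}.
\]
The self-energy has two branches, the kernel $\dd\Sigma/\dd G$ diverges
where they meet, and the skeleton series follows one branch whether or
not it is the physical one. The same happens in imaginary time for the
Hubbard atom and related models \cite{Schaefer,KFG}, and it remains an
obstacle to strong-coupling calculations \cite{Essl}.

Two rigorous results are close to our subject. Cornean, Moldoveanu and
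Pillet \cite{CMP,CMP2} used Volterra operators to construct the retarded
and advanced self-energies of a finite interacting sample coupled to
leads. Their construction holds at any coupling and allows correlated
states, but concerns only the one-body function. Lin and Lindsey
\cite{LL} constructed a single-valued Luttinger-Ward functional for
classical Gibbs measures, by a convexity argument that is not available
for fermions. In real time, the fermionic functional has been used
formally \cite{Hofmann}, and we know of no proof that it is
single-valued.

The present paper solves both problems, existence and uniqueness, for
fermions in real time and for any number of legs. We follow Brouder's
idea, but let the cumulants act during an additional interval of
\emph{real} time. The state and the Hamiltonian then belong to one linear
space of causal interactions. On the whole of this space, the
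irreducible vertices exist (Theorems \ref{thmGamma}, \ref{thmHall} and
\ref{thmBS}) and determine the bare ones (Theorem \ref{thmMain}, the main
result). Theorem \ref{thmLattice} extends the existence to infinite
lattices.

\section{Expectation values on a closed time path}

We describe $N$ fermionic modes by $2N$ self-adjoint operators with
$\hphi_a\hphi_b+\hphi_b\hphi_a=\delta_{ab}$. The Hamiltonian
$H(t,\hphi)$ is an even polynomial with antisymmetric coefficients,
continuous in $t\in[0,T]$. The state $\omega$ at time $0$ is any even
state, that is, any state vanishing on odd polynomials.

The contour $\cC$ runs from $-1$ to $T$ and back. Its points are $z=t_+$
on the forward branch and $z=t_-$ on the backward branch, and
\[
\int F(z)\,\dd z=\int_{-1}^T\big(F(t_+)-F(t_-)\big)\dd t.
\]
We put $\ell=T+1$. A \emph{leg} is a pair $x=(a,z)$, and $j\cdot\varphi$
stands for $\sum_a\int j_a(z)\varphi_a(z)\dd z$. The contour ordering
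$\cT$ antisymmetrizes operators placed at the same point of $\cC$.

Our reference is the normalized trace, which is a quasi-free state. It
defines a linear form on polynomials in anticommuting symbols
$\varphi(x)$:
\begin{equation}
\langle\varphi(x_1)\cdots\varphi(x_q)\rangle_0
=2^{-N}\operatorname{Tr}\cT\big(\hphi_{a_1}(z_1)\cdots\hphi_{a_q}(z_q)\big)
=\operatorname{Pf}\big[g(x_i,x_j)\big].
\label{Pf}
\end{equation}
Here the $z_i$ only fix the order of the operators, and
$g(x,x')=\frac12\delta_{aa'}\operatorname{sgn}(z,z')$, where the sign is
$1$, $0$ or $-1$ when $z$ follows, equals or precedes $z'$ on $\cC$. The
trace formula shows that \emph{all these Pfaffians have modulus at most
one}. Wick's theorem gives
\begin{equation}
\langle\ee^{j\cdot\varphi}F(\varphi)\rangle_0
=\ee^{-\frac12j\cdot gj}\langle F(\varphi-gj)\rangle_0.
\label{shift}
\end{equation}
Sources take their values in the odd part of a Grassmann algebra with an
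arbitrary finite number of generators, so that power series in the
sources terminate.

The \emph{latest} of several points of $\cC$ is the one with the largest
real time. We call $F\in L^\infty(\cC^p)$ \emph{causal} if, almost
everywhere, it is unchanged when its latest argument is moved to the
other branch. This is the familiar largest-time property
\cite{Veltman,Hofmann}; it involves no reality or positivity condition.
The propagator $g$ is causal.

\begin{lem}\label{lemCausal}
A product of causal functions of subsets of $z_1,\dots,z_p$ is a causal
function of $z_1,\dots,z_p$. The integral of a causal function over all
its variables is zero. Its integral over some of them is causal, and is
unchanged if the integrated times are restricted to be smaller than the
latest remaining time.
\end{lem}

\begin{proof}
The latest variable is also the latest one in each factor that contains
it. This proves the first statement. Where an integrated variable is the
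latest, its two branches cancel. In the rest of the domain, the
integrand does not depend on the branch of the latest remaining variable.
\end{proof}

The next estimate extends the Volterra bound to kernels with several
times on each side.

\begin{lem}\label{lemChain}
Let $m\ge2$ and let $\kappa_i(w_{i-1},w_i)$, $1\le i\le m$, be bounded
causal functions, where $w_i\in\cC^{p_i}$, $0\le p_i\le n$ and
$p_{i-1}+p_i\ge1$. Then, with $c=2n(2\ell)^n$,
\[
\Big|\int\prod_{i=1}^m\kappa_i(w_{i-1},w_i)\,\dd w_1\cdots\dd w_{m-1}\Big|
\le\frac{c^m}{(m-2)!}\prod_{i=1}^m\|\kappa_i\|_\infty.
\]
\end{lem}

\begin{proof}
Fix distinct values of all the real times and sum over the branches of
the integrated variables. Let $\tau_i$ be the largest time in $w_i$, with
$\tau_i=-\infty$ if $p_i=0$. If $\tau_i>\max(\tau_{i-1},\tau_{i+1})$ for
some $0<i<m$, neither $\kappa_i$ nor $\kappa_{i+1}$ depends on the branch
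of this time, and the sum vanishes.

The contributing sequences $(\tau_i)$ therefore consist of a strictly
decreasing run followed by a strictly increasing one. At most one term
is $-\infty$, so the number $M$ of finite terms with $0<i<m$ is $m-1$ or
$m-2$. These terms range over a set of measure at most
\[
\sum_{j=0}^M\frac{\ell^M}{j!\,(M-j)!}=\frac{(2\ell)^M}{M!}.
\]
For each of them, the position of the latest variable in $w_i$, the
other times and the branches give a factor at most $n2^n\ell^{n-1}$.
The total is at most $c^M/M!$.
\end{proof}

Additional sums over finitely many indices only change $c$.

\section{Causal interactions and general states}

Vertex functions contain contact terms, in which several legs have the
same time. To include them, let $\Omega_q$ be the disjoint union of the
following components. A component is specified by indices
$a_1,\dots,a_q$ and by a partition of the $q$ legs into \emph{blocks}. It
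is a copy of $\cC^p$, with one variable for each of the $p$ blocks. The
integral over $\Omega_q$ is the sum of the integrals over the components.
For example, a function on $\Omega_2$ represents a vertex
$h(z)\delta(z,z')+\Delta(z,z')$.

Let $\cK_q$ be the complex Banach space of bounded functions on
$\Omega_q$ that are antisymmetric in the legs and causal on each
component, with the supremum norm. We fix an arbitrarily large even $D$.
A \emph{causal interaction} is an element $J=(J_2,J_4,\dots,J_D)$ of
$\cK=\cK_2\oplus\cK_4\oplus\dots\oplus\cK_D$. It defines
\[
W(\varphi)=\sum_q\frac1{q!}\int_{\Omega_q}
J_q(x_1,\dots,x_q)\,\varphi(x_1)\cdots\varphi(x_q)
\]
and the Green functions
\[
G_q(x_1,\dots,x_q)=\langle\varphi(x_1)\cdots\varphi(x_q)\,\ee^{W}\rangle_0,
\qquad G=G_2.
\]
By the bound on \eqref{Pf}, the term of order $m$ in $W$ is at most
$(c\|J\|)^m/m!$. From now on, $c$ denotes constants independent of $m$.
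Thus the series converges for every $J$. Lemma \ref{lemCausal} shows that
$G_q$ is causal and that $\langle\ee^W\rangle_0=1$.

We now write the state as such an interaction. Its cumulants are the
coefficients $\rho_q$ of the even polynomial $\rho$ defined by
$\ee^{\rho(\theta)}=\omega(\exp\sum_a\theta_a\hphi_a)$. The negative
times serve to define the variables
\[
\xi_a=\int_{-1}^0\big(\varphi_a(t_+)-\varphi_a(t_-)\big)\dd t,
\]
and we write $\xi[k]$ for the same integral of a function $k$. The
definition of $g$ gives
\begin{equation}
\langle\xi_a\xi_b\rangle_0=0,\qquad
\langle\varphi_a(t_\pm)\,\xi_b\rangle_0=\delta_{ab}\quad\text{for }t\ge0.
\label{xi}
\end{equation}

\begin{prop}\label{propState}
The interaction
\begin{equation}
W=\rho(\xi)-i\int_{t>0}H\big(t,\varphi(z)\big)\dd z
\label{Wphys}
\end{equation}
is causal. At times $t\ge0$, its Green functions are the expectation
values over $\omega$ of the contour-ordered products of Heisenberg
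fields.
\end{prop}

\begin{proof}
The kernels of $W$ do not depend on the branches, so they are causal. Let
$j$ be supported in $t\ge0$ and put $\theta_a=\int j_a(z)\dd z$. By
\eqref{xi}, $\xi[-gj]=\theta$ and the $\xi_a$ have no mutual contractions.
Hence \eqref{shift} gives
\[
\langle\ee^{j\cdot\varphi}\ee^{\rho(\xi)}\rangle_0
=\ee^{-\frac12j\cdot gj}\ee^{\rho(\theta)}
=\omega\big(\cT\ee^{j\cdot\hphi}\big).
\]
The last step is Wick's identity
$\cT\ee^{j\cdot\hphi}=\ee^{-\frac12j\cdot gj}\exp\sum_a\theta_a\hphi_a$.
This proves the result for $H=0$, coinciding points being obtained by
antisymmetrization on both sides. The expansion in powers of $H$ is then
the norm-convergent Dyson series of the forward and backward evolution
operators.
\end{proof}

\begin{rem}
(i) The usual treatment of a correlated state adds an imaginary branch
carrying the logarithm of the density matrix \cite{Danielewicz}. There is
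no largest-time cancellation on that branch, which is why we avoid it.
(ii) A free reservoir, initially quasi-free and independent of the
system, with a bounded bilinear coupling, adds its hybridization function
to $J_2$. This function is bounded and causal. We call $W$
\emph{physical} if it is \eqref{Wphys} plus any term in $\cK_2$ supported
at positive times. Impurity models with infinite baths are thus included.
\end{rem}

\section{Nonperturbative equations}

\subsection{Irreducible vertices}
We introduce a background field $k$, which plays the role of the
additional sources of \cite{Brouder}, and set
\[
\ee^{U(k)}=\langle\ee^{W(k+\varphi)}\rangle_0,\qquad
\langle F\rangle_{(k)}
=\ee^{-U(k)}\langle F(k+\varphi)\ee^{W(k+\varphi)}\rangle_0.
\]
By \eqref{shift}, the generating function of the $G_q$ is
\begin{equation}
Z(j)=\exp\big(-\tfrac12j\cdot gj+U(-gj)\big).
\label{ZU}
\end{equation}
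Let $f=\partial U$ be the left derivative of $U$. The mean field $\phi$
and the function $\Gamma$ are defined by
\begin{equation}
\phi=\langle\varphi\rangle_{(k)}=k+gf(k),\qquad
\Gamma(\phi)=U(k)-\tfrac12f(k)\cdot gf(k).
\label{defGamma}
\end{equation}
This is the Legendre transform $\log Z-j\cdot\phi$ without its free part
$-\frac12\phi\cdot g^{-1}\phi$. The kernels $U_q$ and $\Gamma_q$ are
normalized like the $J_q$. By the usual tree expansion \cite{DM}, the
formal series of $\Gamma_q$ in $J$ is the sum of the 1PI diagrams with
$q$ legs, including the bare vertex.

We also need the central moments
\[
M(y_1,\dots,y_p;\phi)=\Big\langle\prod_{i=1}^p
\big(\varphi(y_i)-\phi(y_i)\big)\Big\rangle_{(k(\phi))}.
\]
Consider a series
$\sum_q\frac1{q!}\int_{\Omega_q}F_q(y;x)k(x_1)\cdots k(x_q)$ with
$y\in\Omega_p$, $p\ge0$. We call it \emph{admissible} if each $F_q$ is a
bounded causal function on $\Omega_p\times\Omega_q$ and if $J\mapsto F_q$
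is entire on $\cK$ and bounded on bounded sets. In particular, there is
no contact term between a leg $y$ and a leg $x$.

\begin{thm}\label{thmGamma}
The series $\Gamma$ and $M$ are well defined and admissible. Thus every
1PI vertex $\Gamma_q\in\cK_q$ exists for all $J\in\cK$, and its
perturbation series converges to it in norm. Moreover,
\begin{equation}
G=g+g\Gamma_2G,
\label{Dyson}
\end{equation}
and a variation $\delta W$ of the interaction produces, at fixed $\phi$,
\begin{equation}
\delta\Gamma(\phi)=\langle\delta W\rangle_{(k(\phi))}.
\label{variation}
\end{equation}
\end{thm}

\begin{proof}
Expand $\langle\varphi(y_1)\cdots\varphi(y_p)\ee^{W(k+\varphi)}\rangle_0$.
A term of order $m$ in $W$ and $q$ in $k$ is obtained by assigning $k$ to
$q$ of at most $mD$ legs. The other legs give a Pfaffian, and the blocks
that carry no $k$ are integrated. The resulting kernel is causal by Lemma
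\ref{lemCausal}, and bounded by $(mD)^q(c\|J\|)^m/m!$. The series is
therefore admissible.

Lemma \ref{lemCausal} shows that admissibility is preserved by products
and by the operations
\[
F\mapsto g\,\partial F,\qquad F\mapsto\partial F\cdot E,\qquad
F(k)\mapsto F\big(k+E(k)\big).
\]
Here $E$ is admissible and odd in $k$, with $p=1$, and $F$ has $p=0$ in
the first two operations. Indeed, each new coefficient is a finite sum of
integrals of products of old ones. Since $\ee^{U(0)}=1$, the series $U$,
$\ee^{-U}$, $gf$ and $f\cdot gf$ are admissible.

Write $\phi=k+Pk+E(k)$, where $P=gU_2$ and $E$ starts at degree three.
The kernel $P$ is bounded and causal. By Lemma \ref{lemChain},
$Q=\sum_{m\ge1}(-P)^m$ converges uniformly on bounded sets of $J$.
The equation
\begin{equation}
k=(1+Q)\big(\phi-E(k)\big)
\label{kphi}
\end{equation}
then determines $k(\phi)$ degree by degree, and $k(\phi)-\phi$ is
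admissible. Substitution shows that $\Gamma$ and $M$ are admissible.

Now vary $J$ and $k$ together. We have
$\delta U=\langle\delta W\rangle_{(k)}+\delta k\cdot f$ and
$\delta\phi=\delta k+g\,\delta f$. Since $g$ is antisymmetric,
$\delta(\frac12f\cdot gf)=-(g\,\delta f)\cdot f$. The total variation of
$\Gamma(\phi)$ is thus $\langle\delta W\rangle_{(k)}+\delta\phi\cdot f$.
This proves \eqref{variation} and
\begin{equation}
\partial\Gamma(\phi)=f(k).
\label{force}
\end{equation}
The linear part of \eqref{force} is $\Gamma_2(1+gU_2)=U_2$, while
\eqref{ZU} gives $G=g+gU_2g$. Equation \eqref{Dyson} follows.
\end{proof}

By the last statement of Lemma \ref{lemCausal}, all these kernels are
\emph{retarded} functions of $J$: their values at times $\le\tau$ depend
only on the values of $J$ at times $\le\tau$.

\subsection{Hall's equation}
Let $W$ be physical. The free Green function in the state $\omega$ is
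$G_0=(1-gJ_2)^{-1}g$, the Green function of the quadratic part of $W$.
With $\bar\Sigma=\Gamma_2-J_2$, equation \eqref{Dyson} becomes
$G=G_0+G_0\bar\Sigma G$ on the whole contour. It remains to eliminate the
negative times.

At negative times, $U$ depends on $k$ only through $\xi[k]$. By
\eqref{force}, $\bar\Sigma(x,y)$ is therefore independent of the contour
point of any leg with negative time. If both times are negative,
retardation allows us to take $W=\rho(\xi)$. In that case \eqref{xi}
gives $U=\rho(\xi[k])$, $\xi[\phi]=\xi[k]$ and $f\cdot gf=0$. Hence
$\Gamma=W$, and this block of $\bar\Sigma$ vanishes. For the same
reason, the $\xi\xi$ components of $G$ and $G_0$ vanish.

In terms of the fields at positive times and of $\xi$, the three kernels
$G$, $G_0$ and $\bar\Sigma$ thus have the form
\[
\begin{pmatrix}G&r\\-r^{\mathsf t}&0\end{pmatrix},\qquad
\begin{pmatrix}G_0&r_0\\-r_0^{\mathsf t}&0\end{pmatrix},\qquad
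\begin{pmatrix}\Sigma&\sigma\\-\sigma^{\mathsf t}&0\end{pmatrix},
\]
where $\mathsf t$ denotes transposition.

\begin{thm}\label{thmHall}
For every physical $W$, Hall's equation \eqref{Hall} holds at positive
times, with $A=-r_0\sigma^{\mathsf t}$, $B=-\sigma r_0^{\mathsf t}$ and
$C=0$. Its kernels are entire functions of the Hamiltonian and of the
cumulants. Moreover $A^2=B^2=0$, so that
\[
G=(1+A)\,G_0\,(1+B)(1+\Sigma G).
\]
\end{thm}

\begin{proof}
Put $Y=1+\Sigma G-\sigma r^{\mathsf t}$. The first column of the Dyson
equation reads $(1-A)G=G_0Y$ and $r^{\mathsf t}=r_0^{\mathsf t}Y$. The
second relation gives $(1-B)Y=1+\Sigma G$. The entries of $r_0$ and
$\sigma$ are causal functions of one positive time, so that
$r_0^{\mathsf t}\sigma=0$ by Lemma \ref{lemCausal}. Hence $A^2=B^2=0$.
Analyticity follows from Theorem \ref{thmGamma}.
\end{proof}

Order by order, cancellations of this kind are known from the work of
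Tikhodeev (see \cite{Brouder,Danielewicz}) and from \cite{vLS}. The new
point is that the kernels exist and equal the sums of their series at
every coupling.

\subsection{The Bethe-Salpeter equation}
For four-point kernels on the whole contour, define
\[
(F\circ F')(1,2,3,4)=\frac12\int F(1,2,5,6)\,G(5,7)\,G(8,6)\,F'(7,8,3,4),
\]
where the legs $5,\dots,8$ are integrated, contact terms included. Since
the $\hphi_a$ combine creation and annihilation operators, this product
contains both the particle-hole and the particle-particle channels.

\begin{thm}\label{thmBS}
For every $J\in\cK$, the Bethe-Salpeter equation
$\Gamma_4=I+\Gamma_4\circ I$ has a unique bounded solution $I$ on
$\Omega_4$. This solution is causal and entire in $J$.
\end{thm}

\begin{proof}
The operation $F\mapsto\Gamma_4\circ F$ contracts the first two legs of
$F$ with
\[
K(1,2;7,8)=\frac12\int\Gamma_4(1,2,5,6)G(5,7)G(8,6),
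\]
which is a bounded causal function on $\Omega_2\times\Omega_2$. By Lemma
\ref{lemChain}, the kernel of $K^m$ is at most $c^m/(m-2)!$, uniformly on
bounded sets of $J$. Hence $I=\sum_{m\ge0}(-K)^m\Gamma_4$ has the stated
properties. The difference $F$ of two solutions satisfies $F=(-K)^mF$
for all $m$, so it is zero.
\end{proof}

Thus the irreducible vertex has no divergence at any finite coupling and
time.

\subsection{Infinite lattices}
Place the same finite number of modes on each site of $\mathbb{Z}^\nu$.
For finite $\Lambda$, let $H_\Lambda(t)=\sum_{X\subset\Lambda}h_X(t)$. The
terms $h_X(t)$ are even, self-adjoint, supported in $X$, continuous in
$t$, uniformly bounded, and zero if $\operatorname{diam}X>R_0$. Let
$\omega$ be an even state of the infinite system such that, for some
$c_0,b,\mu_0>0$,
\begin{equation}
|\omega(OO')-\omega(O)\omega(O')|\le
c_0\|O\|\|O'\|(|X||X'|)^b\,\ee^{-\mu_0\operatorname{dist}(X,X')}
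\label{cluster}
\end{equation}
whenever $O$ and $O'$ are supported in disjoint finite sets $X$ and $X'$.
A product of arbitrary even states of open-shell ions is an example.

We use a standard consequence of the Lieb-Robinson bound for fermions
\cite{NSY}. If $O$ is supported within distance $R_0$ of a site, its
Heisenberg evolutions in $\Lambda$ and in the part of $\Lambda$ within
distance $R$ of that site differ in norm by at most $c\|O\|\ee^{-R}$, for
$t\le T$ and $R\ge R_0$. The constant does not depend on $\Lambda$, on
$R$ or on the site.

\begin{thm}\label{thmLattice}
For every $T$ and every strength of the interaction, each of the kernels
$\Gamma_q$ and $I$ of $H_\Lambda$ in the state $\omega$ is bounded by
$c\,\ee^{-\mu d}$. Here $d$ is the diameter of the set of sites of its
legs, and $c,\mu>0$ may depend on $q$ but not on $\Lambda$. These kernels
converge as $\Lambda\uparrow\mathbb{Z}^\nu$, and the limits satisfy the
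Dyson and Bethe-Salpeter equations.
\end{thm}

\begin{proof}
We first express $U$ in terms of operators. The field
$\varphi^{\mathrm c}=\frac12(\varphi(0_+)+\varphi(0_-))$ has zero
contraction with itself and with all fields at positive times, while
$\langle\varphi^{\mathrm c}_a\xi_b\rangle_0=\delta_{ab}$. By
\eqref{shift}, inserting $\exp\sum_a\theta_a\varphi^{\mathrm c}_a$
replaces $\rho(\xi)$ by $\rho(\xi+\theta)$. Proposition \ref{propState}
then gives
\[
\ee^{U(k)}=\omega\Big(\cT\exp\Big[\sum_a\xi_a[k]\hphi^{\mathrm c}_a
-i\int_{t>0}\big(H_\Lambda(t,\hphi+k)-H_\Lambda(t,\hphi)\big)\dd z\Big]\Big),
\]
with $\hphi$ in the Heisenberg picture. On each component, $U_q$ is
therefore a truncated expectation value of evolved local operators, one
for each block. They are uniformly bounded, and vanish if the block has
diameter greater than $R_0$.

For large $d$, split the legs into two groups at distance at least $d/q$.
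Replace each evolution by the one in a ball of radius $d/(4q)$, and apply
\eqref{cluster}. All the moments that enter $U_q$ factorize between the
two groups, up to an error exponentially small in $d$. A truncated
expectation value is a fixed polynomial in these moments, and it vanishes
when they factorize exactly. Hence $|U_q|\le c\,\ee^{-2\mu d}$ for some
$\mu>0$, uniformly in $\Lambda$. The Lieb-Robinson estimate also shows
that $U_q$ converges for fixed sites as $\Lambda$ grows.

At fixed times, use the norm
$\max_i\sup_{a_i}\sum_{(a_j)_{j\ne i}}|F|\,\ee^{\mu d}$. It is uniformly
bounded for $g$ and for any finite list of the $U_q$, if $\mu$ is small.
It is submultiplicative when two kernels are contracted along at least
one leg, because the diameter is subadditive for intersecting sets. The
proof of Lemma \ref{lemChain} works at fixed times, so it applies with
this norm and bounds $Q$ uniformly in $\Lambda$. By \eqref{defGamma} and
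\eqref{kphi}, $\Gamma_q$ is a finite sum of trees made of $g$, $Q$ and
$U_2,\dots,U_q$, so it is uniformly bounded too. The same then holds for
the kernel $K$ and the series $I$ of Theorem \ref{thmBS}. These bounds
allow us to pass to the limit in all sums and integrals by dominated
convergence.
\end{proof}

\section{Determination of the interaction}

We return to finitely many modes. The Legendre transformation of order
$n$ \cite{DM} takes $G_2,\dots,G_n$ as variables instead of
$J_2,\dots,J_n$. We now show that this change of variables is globally
valid. The idea is that all its derivatives, and hence all their
averages, lie in an affine space of invertible operators.

\subsection{Operators with spectators}
For $n>2$, Lemma \ref{lemChain} does not apply directly. For instance, the
one-loop term of $\delta\Gamma_4$ integrates only two legs of
$\delta J_4$, and the other two are spectators. We remove spectators
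inductively, in the spirit of the connected equations of many-particle
scattering \cite{Weinberg}.

Fix $n\ge2$ and let $\cE=\bigoplus_{q=1}^nL^\infty(\Omega_q)$. The
\emph{size} of a block is its number of legs. A \emph{shape} consists of
an input component, an output component, and a one-to-one matching of
some input blocks with output blocks of equal or smaller size. A matched
block is a \emph{spectator}. It is \emph{inert} if the two sizes are
equal and \emph{shrinking} otherwise. An \emph{elementary operator} of
this shape is
\begin{equation}
(KF)(u,u',v)=\int\kappa(u',v,w)\,F(u,u',w)\,\dd w.
\label{elementary}
\end{equation}
Here $u$ and $u'$ are the variables of the inert and shrinking
spectators, while $v$ and $w$ are the other output and input variables.
We require the list $(u',v,w)$ to be nonempty and $\kappa$ to be bounded
and causal. Note that $\kappa$ does not depend on $u$.

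Let $\fA_s$ be the linear span of the elementary operators with at most
$s$ inert spectators, and put $\fA_{-1}=0$ and $\fA=\fA_n$. There are
finitely many shapes, so a series of elements of $\fA_s$ with summable
kernel norms belongs to $\fA_s$.

\begin{prop}\label{propRadical}
Every $K\in\fA$ has spectral radius zero on $\cE$.
\end{prop}

\begin{proof}
Consider a product of two elementary operators whose intermediate
components agree; other products are zero. A block is inert for the
product exactly when it is inert for both factors. The kernel is the
product of the two kernels, integrated over the variables created by one
factor and absorbed by the other. It does not depend on the inert
variables. By Lemma \ref{lemCausal}, it is causal in the others, and zero
if there are no others. Its norm is at most a constant times the product
of the two norms. Hence $\fA$ is an algebra and each $\fA_s$ is an ideal.

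Write $K\in\fA_s$ as a finite sum of elementary operators with at most
$s$ inert spectators, and expand $K^m$ into words. Let $K^{[m]}$ be the
sum of the words with exactly $s$ inert spectators. In such a word, these
$s$ variables are the only inert ones in every factor and appear in no
kernel, so we may delete them. Every other spectator loses a leg at each
step, and none can survive $n$ consecutive factors.

Divide the word into $\lfloor m/n\rfloor$ groups of between $n$ and
$2n-1$ factors. Each group is zero or an integral operator without
spectators, whose kernel is bounded, causal and has at least one
variable. The number of words grows exponentially, so Lemma
\ref{lemChain} bounds the kernels of $K^{[m]}$ by
\[
\frac{c^m}{(\lfloor m/n\rfloor-2)!}\qquad(m\ge2n).
\]
Therefore $L=\sum_{m\ge1}K^{[m]}$ belongs to $\fA_s$. Moreover
$K^{[m]}K=K^{[m+1]}+E_m$, where the $E_m\in\fA_{s-1}$ have summable kernel
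norms. It follows that
\[
(1+L)(1-K)=1-(K-K^{[1]})-\sum_{m\ge1}E_m\ \in\ 1+\fA_{s-1}.
\]
By induction on $s$, every element of the monoid $1+\fA$ has a left
inverse in $1+\fA$. This monoid is therefore a group. In particular,
$1-\zeta K$ is invertible for every complex $\zeta$.
\end{proof}

\subsection{Legendre transformations of any order}

\begin{thm}\label{thmMain}
For every even $n$ with $2\le n\le D$ and every $T$, the map
\[
(J_2,\dots,J_D)\longmapsto(\Gamma_2,\dots,\Gamma_n,J_{n+2},\dots,J_D)
\]
is a biholomorphism from the whole space $\cK$ onto an open subset of
$\cK$. Two causal interactions with the same $G_2,\dots,G_n$ and the same
$J_q$ for $q>n$ are equal.
\end{thm}

\begin{proof}
Fix the $J_q$ with $q>n$, and let $\gamma$ be the map
$(J_2,\dots,J_n)\mapsto(\Gamma_2,\dots,\Gamma_n)$. It acts on
$\cK_2\oplus\dots\oplus\cK_n$, a closed subspace of $\cE$. Writing each
field in \eqref{variation} as $\phi+(\varphi-\phi)$, we obtain
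\[
\delta\Gamma(\phi)=\sum_{q\le n}\frac1{q!}\sum_{X\subset\{1,\dots,q\}}
\pm\int_{\Omega_q}\delta J_q(x)\,M\big((x_i)_{i\in X};\phi\big)
\prod_{i\notin X}\phi(x_i).
\]
The terms with $X=\emptyset$ add up to $\delta W(\phi)$.

In any other term, expand $M$ in $\phi$ and keep the total degrees
$2,\dots,n$. A block of $\delta J_q$ contained in $X$ is integrated. A
block disjoint from $X$ is an inert spectator. Any other block is a
shrinking spectator. The factors $\phi$ coming from $M$ form new blocks.
By Theorem \ref{thmGamma}, the coefficient of $M$ is a bounded causal
function of the new blocks and of the blocks that meet $X$, and there is
at least one of the latter. The term therefore has the form
\eqref{elementary}, and so do its copies under antisymmetrization. Hence
\begin{equation}
\gamma'(J)=1+K(J),\qquad K(J)\in\fA,
\label{derivative}
\end{equation}
with kernels that are continuous in $J$.

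For two interactions $J$ and $\tilde J$, the segment between them consists
of causal interactions, and
\[
\gamma(\tilde J)-\gamma(J)=(1+\bar K)(\tilde J-J),\qquad
\bar K=\int_0^1K\big(J+\alpha(\tilde J-J)\big)\dd\alpha\in\fA.
\]
By Proposition \ref{propRadical}, $1+\bar K$ is invertible, so $\gamma$ is
injective. The Neumann series of $(1+K(J))^{-1}$ converges and preserves
$\cK_2\oplus\dots\oplus\cK_n$, so $\gamma'(J)$ is invertible on this
space. The derivative of the map in the theorem is triangular, with
diagonal blocks $\gamma'(J)$ and $1$. The holomorphic inverse function
theorem in Banach spaces gives the first statement.

For the second statement, any smooth $k$ with compact support in the
open branches satisfies $k=g\dot k$, where $\dot k=\dd k/\dd t$. By
\eqref{ZU}, the functions $G_2,\dots,G_n$ thus determine $U_2,\dots,U_n$
as measures. The components of $\Omega_q$ carry mutually singular
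measures, so the kernels $U_q$ are determined. They give
$\Gamma_2,\dots,\Gamma_n$ through \eqref{defGamma} and \eqref{kphi}.
\end{proof}

\subsection{The Luttinger-Ward self-energy}
Take $n=2$ and fix $J_>=(J_4,\dots,J_D)$, which contains the many-body
interaction and the higher cumulants. A Green function $G$ determines
$S=\Gamma_2$, and $S$ determines $J_2$. Therefore
\[
\bar\Sigma[G]=S-J_2
\]
is a single-valued functional on the set of all Green functions of causal
interactions with this $J_>$. It is the self-energy functional of
Luttinger and Ward \cite{LW}. We work with it, rather than with its
scalar potential, because closed diagrams vanish on causal kernels.

The auxiliary negative times are not needed for uniqueness.

\begin{cor}
Consider two physical interactions with the same state and the same
$J_>$. If their one-body Green functions agree at positive times, they
have the same $J_2$. Thus $G$ determines the one-body Hamiltonian and the
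hybridization function.
\end{cor}

\begin{proof}
We show that the Green functions agree on the whole contour. For two
negative times, this follows from retardation. Fix a leg $y$ with
positive time and an index $a$, and let $F(z)=G((a,z),y)$. In
$G=g+gU_2g$, the function $(U_2g)((a,z),y)$ is bounded, and equal to a
constant $\beta$ at negative times. By the form of $g$, the function $F$
is continuous at $0_\pm$, has time derivative $\beta$ on both negative
segments, and satisfies $F(-1_+)=-F(-1_-)$. Hence
$2\beta=F(0_+)+F(0_-)$ and $F(t_\pm)=F(0_\pm)+\beta t$ for $t<0$. These
values are determined by the positive times, and Theorem \ref{thmMain}
applies.
\end{proof}

We turn to the skeleton series. Replace $J_>$ by $\zeta J_>$ at fixed
$G$, that is, at fixed $S$. Since $\Gamma_2(S,0)=S$, Theorem \ref{thmMain}
provides, for small $\zeta$, a unique holomorphic solution
$\bar\Sigma(\zeta)=\sum_{m\ge1}\zeta^m\bar\Sigma_m[G]$ of
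\begin{equation}
\Gamma_2\big(S-\bar\Sigma(\zeta),\zeta J_>\big)=S.
\label{skeleton}
\end{equation}
By the usual resummation of self-energy insertions \cite{LW,DM},
$\bar\Sigma_m[G]$ is the sum of the skeleton diagrams with $m$ vertices.

\begin{cor}
Let $G$ be the Green function of any causal interaction. Its skeleton
series has a positive radius of convergence. If $\sum_m\bar\Sigma_m[G]$
converges in $\cK_2$, or is only Abel summable there, its sum is the exact
self-energy.
\end{cor}

\begin{proof}
The first statement has just been shown. Under the hypothesis of the
second, $\bar\Sigma(\zeta)$ is holomorphic for $|\zeta|<1$ and has a limit
$\bar\Sigma_*$ as $\zeta\uparrow1$. Since $\Gamma_2$ is entire,
\eqref{skeleton} holds in the whole disc, and in the limit
$\Gamma_2(S-\bar\Sigma_*,J_>)=S=\Gamma_2(J_2,J_>)$. Injectivity gives
$\bar\Sigma_*=S-J_2$.
\end{proof}

Analytic continuation in $\zeta$ was used for a related purpose in
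\cite{RWPS}. The last step is the one that fails in the examples of
\cite{KFG,RossiWerner}.

Even when the skeleton series diverges, $\bar\Sigma[G]$ is the limit of a
convergent iteration. It is a truncated version of the fixed-point
iteration used numerically in \cite{KFG}. Let $\chi_R$ be the radial
projection of $\mathbb{C}$ onto the disc of radius $R$. Applied pointwise
to a kernel, it preserves antisymmetry and causality.

\begin{cor}
Let $S=\Gamma_2(J_2,J_>)$ and $R\ge\|J_2\|$. The sequence defined by
$J^{(0)}=0$ and
\[
J^{(m+1)}=\chi_R\big(J^{(m)}+S-\Gamma_2(J^{(m)},J_>)\big)
\]
satisfies $\|J^{(m)}-J_2\|\le R\,(c\ell)^m/m!$, where $c$ depends only on
$N$, $D$, $T$, $R$ and $\|J_>\|$.
\end{cor}

\begin{proof}
The first central moment vanishes. For $n=2$, the operator $K(J)$ of
\eqref{derivative} therefore has no spectators, and its kernel is
uniformly bounded on the ball of radius $R$. Let $e_m=J^{(m)}-J_2$. Since
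$\chi_R$ is $1$-Lipschitz and fixes $J_2$, we have
$|e_{m+1}|\le|\bar K_me_m|$ pointwise, where $\bar K_m$ is an average of
such operators. Let $\epsilon_m(\tau)$ be the essential supremum of $|e_m|$
over times $\le\tau$. Since $e_m$ is causal, Lemma \ref{lemCausal} gives
$\epsilon_{m+1}(\tau)\le c\int_{-1}^\tau\epsilon_m(t)\dd t$. The result
follows by induction from $\epsilon_0\le R$.
\end{proof}

\section{Conclusion}

We have represented a general fermionic state by a causal interaction.
With this representation, Hall's equation, the Bethe-Salpeter equation
and the changes of variables behind all the higher Legendre
transformations hold at every coupling. Vertex divergences, multiple
branches and convergence of the skeleton series to a wrong value do not
occur. This does not contradict the imaginary-time results, even for a
thermal state. Here the state is held fixed through its cumulants, and
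the irreducible kernels are different objects.

The results have several limits. (i) The constants grow with $T$, so
secular terms and poles in frequency space are not controlled. (ii) The
bound on the Pfaffians is specific to fermions, and the scalar fields
treated formally in \cite{Brouder} are not covered. (iii) On an infinite
lattice we proved the existence of the vertices, but not the analogue of
Theorem \ref{thmMain}. (iv) We do not characterize the image of the map
in that theorem. We do not claim that the skeleton series, or a sequence
of truncated self-consistent approximations, converges at strong
coupling.

The most direct applications concern molecules in a finite basis and the
impurity problems of nonequilibrium dynamical mean-field theory. For
these systems, approximations to $\bar\Sigma[G]$ or to the Bethe-Salpeter
kernel now have a unique exact counterpart, whatever the correlations of
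the molecule or impurity in its initial state.

\end{document}
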